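\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\Mot}{\mathbf{Mot}}
\newcommand{\Chow}{\mathbf{Chow}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\bir}{\mathrm{o}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\colim}{\varinjlim}

\newtheorem{Th}{Theorem}
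\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}
\begin{document}

\title{Adjoints to extension of scalars for motives: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn proved that extension of scalars has a two-sided adjoint on numerical motives, for a primary field extension, and a left adjoint on three birational categories, for a finitely generated separable one. We give short proofs of both theorems. The first uses only the basic properties of a Weil cohomology. The second uses no motives over a base scheme, and no comparison between Chow correspondences and finite correspondences.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In the usual theories of motives over a base, inverse image along a smooth morphism has a left adjoint, obtained by forgetting the base. This recipe does not apply to a transcendental field extension $f:k\to K$, since a $K$-variety is not of finite type over $k$. Yet Chow's $K/k$-image and $K/k$-trace of abelian varieties show that a functor of extension of scalars
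\[f^*:\sM(k)\to\sM(K)\]
may still have adjoints. Kahn studied this phenomenon in \cite{kahn}. That paper rests on the following two existence theorems, which we prove again here by simpler means.

\begin{Th}[{\cite[Th\'eor\`eme 1]{kahn}}]\label{T1}
If $K/k$ is primary, then $f^*:\Mot_\num(k,\Q)\to\Mot_\num(K,\Q)$ has a left adjoint $f_\sharp$ and a right adjoint $f_*$. There is a canonical isomorphism $f_*\iso f_\sharp$, and these functors are compatible with Tate twists and with weights.
\end{Th}

See Th.~\ref{t.num} and Prop.~\ref{p.weights}.

\begin{Th}[{\cite[Th\'eor\`eme 2]{kahn}}]\label{T2}
Let $K/k$ be finitely generated and separable, of exponential characteristic $p$. Then $f^*$ has a left adjoint when $\sM$ is $S_b^{-1}\Sm$, $\DM_\gm^\bir$ or $\Chow^\bir(-,\Z[1/p])$.
\end{Th}

See Th.~\ref{t.bir} and \ref{t.chow}. As in \cite{kahn}, we allow more general coefficients, and separability is not needed for $\Chow^\bir$.

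There are three arguments, which compare with the original ones as follows.

\begin{itemize}
\item \emph{Numerical motives.} As in \cite{kahn}, both adjoints pick out the part of a motive that comes from $k$. Kahn obtains the full faithfulness of $f^*$ from three results: invariance under purely inseparable extensions, Galois descent, and rigidity of algebraic equivalence. He then applies Jannsen's semi-simplicity theorem \cite{jannsen} and a representability criterion. We replace the three results by one specialisation, to a closed point of arbitrary degree, and the rest by Fitting's lemma. The specialisation is the classical proof of rigidity, run directly over $k$. From Jannsen we borrow the observation that a nilpotent correspondence has trace zero, and we include its proof.

\item \emph{Smooth varieties and triangulated motives.} Kahn passes through the analogous categories over a smooth model of $K/k$. For $\DM_\gm^\bir$ this requires finite correspondences over a base and Ivorra's continuity theorem \cite[Prop.~4.16]{ivorra}. We use only categories over fields, and compute one Kan extension. It is evaluated only on varieties, so no complex and no morphism of a Verdier quotient has to be spread out. For $S_b^{-1}\Sm$ alone, Kahn's second proof is already short; here that case is a by-product of the triangulated one.

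\item \emph{Birational Chow motives.} Kahn deduces this case from the equivalence between $\Chow^\bir$ and the pseudo-abelian envelope of birational finite correspondences, with $p$ inverted \cite[Th.~3.4.1]{KS2}. That equivalence uses Voevodsky's theory of sheaves with transfers and Gabber's alterations. He also mentions a direct approach through zero-cycles, but reports that in positive characteristic it is very complicated, and needs equivariant alterations and rational coefficients \cite[Rem.~6.7]{kahn}. We carry out the direct approach in less than a page, over $\Z[1/p]$. The point is to split the \emph{functor} of zero-cycles and let Yoneda's lemma supply the projector. Gabber's theorem remains an input; it is the only deep one.
\end{itemize}

The way we combine alterations of different degrees comes from the proof of \cite[Th.~3.4.1]{KS2}, and the Frobenius twist is a standard device, cf.\ \cite[Prop.~1.7.2]{KS1}. The Kan extension argument is an elementary case of the familiar principle that essentially smooth base change commutes with motivic localisations, cf.\ \cite[App.~A]{hoyois} and, for birational localisations, \cite{BE}.

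Later work has extended the theorems to other categories. Analogues of Theorem~\ref{T1} are due to Tabuada for noncommutative motives in characteristic zero \cite{tabuada}, and to Liu for $1$-motives \cite{liu}. Maity \cite{maity} identifies the birational homotopy category of a variety with that of its function field; like Kahn, he uses categories over a base and continuity. We know of no later proof of Theorems~\ref{T1} and \ref{T2} themselves.

Section~\ref{s1} fixes the definitions, and Section~\ref{s2} contains two formal lemmas. Section~\ref{s3} proves Theorem~\ref{T1} and depends only on Section~\ref{s1}. Section~\ref{s4} proves Theorem~\ref{T2}. We do not return to the applications that Kahn draws from these theorems, such as the Tate--\v Safarevi\v c motive and the results on correspondences at the generic point.

\section{Notation and conventions}\label{s1}

\subsection{} Motives are covariant, and $M_K$ stands for $f^*M$. The extension $K/k$ is \emph{primary} if $k$ is separably closed in $K$. The left adjoint of a functor $F:\sC\to\sD$ is \emph{defined at} $N\in\sD$ if $\sD(N,F-)$ is corepresentable. It exists if and only if it is defined at every object.

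\subsection{Pure motives}\label{s.pure}
Fix a classical Weil cohomology $H$, for example $l$-adic cohomology. We write $\Mot_H$ and $\Mot_\num$ for pure motives with rational coefficients, modulo homological and numerical equivalence. We use the following standard properties of $H$, cf.\ \cite{kleiman}.
\begin{enumerate}
\item[(H1)] Extending the base field only extends the coefficients of $H^*$, compatibly with cycle classes.
\item[(H2)] Algebraic equivalence implies homological equivalence, which implies numerical equivalence.
\item[(H3)] For a self-correspondence $u$ of degree $0$, the intersection number $\tr(u)$ of $u$ with the diagonal is $\sum_i(-1)^i\Tr(u\mid H^i)$.
\end{enumerate}
The Hom spaces of $\Mot_\num$ are finite-dimensional over $\Q$. Indeed, finitely many cycles $z_1,\dots,z_r$ on a given variety span all cycle classes in cohomology, and intersecting with them embeds cycles modulo numerical equivalence in $\Q^r$.

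A numerical motive is \emph{pure of weight $w$} if it is isomorphic to the image of a homological motive with cohomology concentrated in degree $w$. Finite sums of such motives form the graded category $\Mot^*_\num$ of \cite[\S5]{kahn}. So compatibility with weights means preservation of purity of each weight.

\subsection{Fitting's lemma}\label{s.fitting}
Let $u$ be an endomorphism of an object $P$ of a pseudo-abelian $\Q$-linear category. Suppose that $u$ is killed by a nonzero polynomial in $\Q[t]$, and write this polynomial as $t^rg(t)$ with $g(0)\ne0$. The Chinese remainder theorem gives a $u$-stable decomposition $P=P_0\oplus P_1$, with $u$ nilpotent on $P_0$ and invertible on $P_1$.

\subsection{Birational categories}\label{s.bir}
These are due to Kahn and Sujatha \cite{KS0,KS1,KS2}. Let $A$ be a commutative ring; by default $A=\Z$.

The category $\Sm(k)$ consists of the smooth separated $k$-schemes of finite type. One obtains $S_b^{-1}\Sm(k)$ by inverting the birational morphisms or, equivalently, the dense open immersions.

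Let $\Cor(k,A)$ be the category of finite correspondences with coefficients in $A$. Then $\DM_\gm^\bir(k,A)$ is the pseudo-abelian envelope of the Verdier quotient of $K^b(\Cor(k,A))$ by the cones of the dense open immersions and of the projections $Y\times\A^1\to Y$. The Mayer--Vietoris relations need not be added. Indeed, if $Y=V_1\cup V_2$ is connected and $V_1\neq\emptyset$, the Mayer--Vietoris complex is an extension of the cones of the dense open immersions $V_1\cap V_2\to V_2$ and $V_1\to Y$.

Finally, $\Chow^\bir(k,A)$ is the pseudo-abelian envelope of the quotient of the category of Chow correspondences in which
\begin{equation}\label{eq.hom}
\Hom(h^\bir(V),h^\bir(Y))=CH_0(Y_{k(V)})\otimes A
\end{equation}
for $V,Y$ smooth projective and $V$ connected. The quotient map restricts a correspondence to its generic fibre over $V$ \cite[\S2.3]{KS1}.

\section{Generalities on adjoints}\label{s2}

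Both lemmas of this section are standard category theory; for Lemma~\ref{l.thick} b), cf.\ \cite[Lemma 5.3.6]{neeman} and \cite[\S3]{kahn}.

\begin{lemma}\label{l.thick}
Let $\sC$ be a pseudo-abelian category.

a) A direct summand of a corepresentable functor from $\sC$ to abelian groups is corepresentable.

b) Let $F:\sC\to\sD$ be an additive functor. The objects at which its left adjoint is defined are stable under finite sums and direct summands. If $F$ is a triangulated functor, they are also stable under shifts and cones.
\end{lemma}

\begin{proof}
a) By Yoneda's lemma, an idempotent of $\sC(L,-)$ comes from an idempotent of $L$. Take its image.

b) Summands are covered by a), and only cones need an argument. Let $N_1\to N_2\to N_3\to N_1[1]$ be an exact triangle, with universal arrows $\eta_i:N_i\to FL_i$ for $i=1,2$. Let $L_3$ be a cone of the induced arrow $L_1\to L_2$, and complete $(\eta_1,\eta_2)$ to a morphism of triangles by $\eta_3:N_3\to FL_3$. By the five lemma, $\eta_3$ induces $\sC(L_3,-)\iso\sD(N_3,F-)$.
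\end{proof}

Now let $F:\sC\to\sD$ be any functor between essentially small categories. On presheaves of sets, $G\mapsto G\circ F$ has a left adjoint $F_!$, the left Kan extension. It commutes with colimits and sends $\sC(-,M)$ to $\sD(-,FM)$. Let $S$ and $T$ be classes of arrows in $\sC$ and $\sD$ with $F(S)\subset T$. For $M\in\sC$, consider the presheaves
\[h_M=(S^{-1}\sC)(-,M)\ \text{ on }\sC,\qquad h_{FM}=(T^{-1}\sD)(-,FM)\ \text{ on }\sD.\]

\begin{lemma}\label{l.kan}
a) Let $X\in\sD$, and let $(X_i)$ be a projective system in $\sC$ with compatible arrows $X\to FX_i$. If they induce $\colim\sC(X_i,M)\iso\sD(X,FM)$ for all $M$, then they induce $\colim P(X_i)\iso(F_!P)(X)$ for every presheaf $P$.

b) If $F_!h_M$ inverts $T$, the map $F_!h_M\to h_{FM}$ induced by $F$ is an isomorphism.
\end{lemma}

\begin{proof}
a) Both sides commute with colimits in $P$, and the hypothesis is the case of a representable $P$.

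b) Let $G$ be a presheaf that inverts $T$. Then $G\circ F$ inverts $S$, and Yoneda's lemma in the two localised categories gives
\[\Hom(h_{FM},G)=G(FM)=\Hom(h_M,G\circ F)=\Hom(F_!h_M,G).\]
Since $h_{FM}$ and $F_!h_M$ are both among these presheaves $G$, the claim follows.
\end{proof}

\section{Numerical motives}\label{s3}

In this section $K/k$ is primary.

\subsection{Full faithfulness}

\begin{lemma}\label{l.ff}
The functor $f^*$ is fully faithful on $\Mot_H$ and on $\Mot_\num$.
\end{lemma}

\begin{proof}
It is faithful by (H1) and because intersection numbers do not change under field extension. For fullness, let $Y$ be smooth and projective over $k$, and let $Z_0$ be a subvariety of $Y_K$. By (H2), it suffices to show that $Z_0$ is homologically equivalent to a rational cycle coming from $Y$.

Choose a finitely generated $k$-algebra $R\subset K$, with spectrum $U$, such that $Z_0$ comes by base change from a closed subscheme $Z\subset Y\times_kU$. By generic flatness we may take $Z$ flat over $U$. Let $\bar K$ be an algebraic closure of $K$. As $K/k$ is primary, $U_{\bar K}$ is irreducible \cite[4.5.9]{EGA}, so any two points of $U(\bar K)$ lie in the image of a smooth connected curve over $\bar K$. The cycles $[Z_t]$, for $t\in U(\bar K)$, are therefore algebraically equivalent. One of them is $[(Z_0)_{\bar K}]$.

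Take any closed point $u\in U$, of degree $d$, and let $z$ be the push-forward of $[Z_u]$ to $Y$. By flatness,
\[z_{\bar K}=\sum_t m_t[Z_t],\qquad \sum_t m_t=d,\]
where $t$ runs through the points of $\Spec(k(u)\otimes_k\bar K)$ and $m_t$ is the length at $t$. Hence $z/d$ and $Z_0$ have the same cohomology class over $\bar K$, and so over $K$ by (H1).
\end{proof}

Call a numerical motive over $K$ \emph{constant} if it is isomorphic to some $M_K$. Idempotents descend by Lemma~\ref{l.ff}, so a direct summand of a constant motive is constant.

\subsection{Existence of the adjoints and compatibility with twists}

\begin{lemma}[after Jannsen]\label{l.common}
If $a:P\to N$ is a nonzero morphism of numerical motives, then $P$ and $N$ have a nonzero direct summand in common.
\end{lemma}

\begin{proof}
By the definition of numerical equivalence, there is $b:N\to P$ such that $u=ba$ has $\tr(u)\ne0$. Represent $u$ by a self-correspondence of a variety, and let $\lambda$ run through its distinct nonzero eigenvalues on cohomology. By (H3) there are integers $m_\lambda$ with
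\[\tr(u^n)=\sum_\lambda m_\lambda\lambda^n\qquad(n\ge1).\]
If $u$ were nilpotent, a Vandermonde determinant would force all $m_\lambda$ to vanish, contradicting $\tr(u)\ne0$. So the summand $P_1$ of \S\ref{s.fitting} is nonzero. Since $ba$ is invertible on $P_1$, the restriction of $a$ to $P_1$ is a split monomorphism.
\end{proof}

\begin{thm}\label{t.num}
The functor $f^*:\Mot_\num(k)\to\Mot_\num(K)$ has canonically isomorphic left and right adjoints, and they commute with twists.
\end{thm}

\begin{proof}
Given $N\in\Mot_\num(K)$, choose a decomposition
\begin{equation}\label{eq.dec}
N\simeq M_K\oplus N'
\end{equation}
with $\dim_\Q\End(N')$ minimal. Then $N'$ has no nonzero constant summand. By Lemma~\ref{l.common}, there is no nonzero morphism, in either direction, between $N'$ and a constant motive. With Lemma~\ref{l.ff} this gives, naturally in $P\in\Mot_\num(k)$,
\[\Hom(N,P_K)=\Hom(M,P),\qquad \Hom(P_K,N)=\Hom(P,M).\]
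So $f_\sharp$ and $f_*$ exist, and both take the value $M$ at $N$.

The counit and the unit compose to a natural transformation $f^*f_*\to\mathrm{Id}\to f^*f_\sharp$, which descends uniquely to $f_*\to f_\sharp$. At $N$ the composite is the inclusion of $M_K$ in \eqref{eq.dec} followed by the projection, so it is invertible.

Finally $N(n)\simeq M(n)_K\oplus N'(n)$, and $N'(n)$ has no nonzero constant summand either. So the twist of the unit $N\to M_K$ is again universal, which gives a natural isomorphism $f_\sharp(N(n))\iso(f_\sharp N)(n)$.
\end{proof}

The same construction works inside the categories of effective motives.

\subsection{Compatibility with weights}

\begin{prop}\label{p.weights}
If $N$ is pure of weight $w$, so is $M=f_\sharp N$.
\end{prop}

\begin{proof}
Let $\tilde N\in\Mot_H(K)$ lift $N$, with cohomology in degree $w$ only. Write $M$ as the image of an idempotent $e$ of some $P=h(Y)(n)\in\Mot_\num(k)$, and let $\tilde P=h(Y)(n)\in\Mot_H(k)$. By \eqref{eq.dec}, $e_K$ factors as $P_K\to N\to P_K$. Lift these two arrows to $\tilde P_K\to\tilde N\to\tilde P_K$. By Lemma~\ref{l.ff}, their composite descends to an endomorphism $v$ of $\tilde P$ that lifts $e$. By (H1), $v$ is zero on $H^i(\tilde P)$ for $i\ne w$.

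All positive powers of $v^2-v$ are numerically trivial, so by (H3) they have trace zero on $H^w(\tilde P)$. Hence $v^2-v$ is nilpotent, and \S\ref{s.fitting} applies to $v$. It gives $\tilde P=\tilde P_0\oplus\tilde P_1$. Modulo numerical equivalence, the idempotent $e$ is nilpotent on the first summand and invertible on the second, so $\tilde P_1$ lifts $M$. For $i\ne w$, $v$ is both zero and invertible on $H^i(\tilde P_1)$, so this group vanishes.
\end{proof}

This proves Theorem~\ref{T1}.

\section{Birational categories}\label{s4}

\subsection{Smooth varieties and triangulated motives}
Let $K/k$ be finitely generated and separable, and let $A$ be any commutative ring. We treat two cases together.
\begin{enumerate}
\item[(I)] $\sC(k)=\Sm(k)$, and $W(k)=S(k)$ is the class of dense open immersions.
\item[(II)] $\sC(k)=K^b(\Cor(k,A))$, and $W(k)$ consists of the dense open immersions and the projections $Y\times\A^1\to Y$. The class $S(k)$ consists of the arrows whose cone lies in the thick subcategory generated by the cones of $W(k)$.
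\end{enumerate}
In both cases, extension of scalars $F:\sC(k)\to\sC(K)$ preserves $W$, hence $S$.

Every $X\in\Sm(K)$ is the generic fibre of a smooth morphism $\sX\to U_0$ in $\Sm(k)$, where $U_0$ is affine and integral with function field $K$. We call $\sX$ a \emph{model} of $X$. Let $U$ run through the nonempty affine open subsets of $U_0$. Their inverse images $\sX_U$ are dense in $\sX$, and $X=\varprojlim\sX_U$. The $k$-morphisms $X\to\sX_U$ give compatible $K$-morphisms $\iota:X\to(\sX_U)_K$.

\begin{lemma}\label{l.spread}
For $M\in\sC(k)$, the rule $\alpha\mapsto\alpha_K\circ\iota$ defines a bijection
\[\colim_U\sC(k)(\sX_U,M)\iso\sC(K)(X,M_K).\]
\end{lemma}

\begin{proof}
In case (I) the target is $\Hom_k(X,M)$, and the claim holds because $M$ is of finite presentation over $k$ \cite[8.14.2]{EGA}.

In case (II), morphisms from a variety to a complex $M$ are the $H^0$ of the complex of finite correspondences into the terms of $M$. Filtered colimits are exact, so we may assume that $M$ is a variety $Y$ placed in degree $0$.

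Let $Z\subset\sX_U\times_kY$ be an elementary correspondence, that is, an integral closed subscheme which is finite and surjective over a component of $\sX_U$. Our map sends $Z$ to its generic fibre over $U$,
\[Z\times_{\sX_U}X\ \subset\ X\times_kY=X\times_KY_K.\]
Indeed, this equality of correspondences can be checked over a dense open subset of $X$; and over the dense open subset of $\sX_U$ where $Z$ is flat, extension of scalars and composition with $\iota$ are both given by fibre products.

Now $Z$ is the closure of its generic fibre. Conversely, the closure of an elementary correspondence in $X\times_kY$ is finite over $\sX_U$ for small $U$ \cite[8.10.5]{EGA}. It dominates a component, so it is then elementary. Thus our map is a bijection on bases.
\end{proof}

\begin{thm}\label{t.bir}
Extension of scalars from $k$ to $K$ has a left adjoint on $S_b^{-1}\Sm$ and on $\DM_\gm^\bir(-,A)$. It sends a smooth $K$-scheme, or its motive, to any model, or its motive.
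\end{thm}

\begin{proof}
Fix $M\in\sC(k)$ and put $G=F_!h_M$. Since $h_M$ inverts dense open immersions, Lemmas~\ref{l.spread} and \ref{l.kan} a) give
\begin{equation}\label{eq.G}
h_M(\sX)\iso\colim_Uh_M(\sX_U)\iso G(X).
\end{equation}
In case (II), the same holds for all shifts $\sX[n]$ and $X[n]$. These bijections are induced by $\iota$, so they are compatible with morphisms of models.

Every arrow of $W(K)$ is the generic fibre of a morphism of models lying in $W(k)$. For a dense open subset $X'\subset X$, remove from $\sX$ the closure of $X-X'$; for $X\times\A^1$, take $\sX\times\A^1$. By \eqref{eq.G}, $G$ inverts the arrows of $W(K)$, and in case (II) their shifts as well.

We claim that $G$ inverts $S(K)$. In case (I) there is nothing more to prove. In case (II), the calculus of fractions gives $h_M=\colim\sC(k)(-,M')$, a filtered colimit over the arrows $M\to M'$ of $S(k)$. Hence
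\[G=\colim\sC(K)(-,M'_K)\]
is a cohomological functor. The objects $N$ with $G(N[n])=0$ for all $n$ thus form a thick subcategory. It contains the cones of $W(K)$, which proves the claim.

By Lemma~\ref{l.kan} b), $G=h_{M_K}$. So \eqref{eq.G} says that $\alpha\mapsto\alpha_K\circ\iota$ is a bijection
\[\bigl(S(k)^{-1}\sC(k)\bigr)(\sX,M)\iso\bigl(S(K)^{-1}\sC(K)\bigr)(X,M_K),\]
which is visibly natural in $M\in S(k)^{-1}\sC(k)$. This settles case (I). In case (II), the bijection extends to direct summands of $M$, so the left adjoint on $\DM_\gm^\bir$ is defined at the motive of every $X\in\Sm(K)$. These motives generate $\DM_\gm^\bir(K,A)$ under shifts, cones and summands, and Lemma~\ref{l.thick} b) concludes.
\end{proof}

\subsection{Birational Chow motives}
Let $p$ be the exponential characteristic of $k$, and let $A$ be a commutative $\Z[1/p]$-algebra. For a field extension $L/k$, define a functor on $\Chow^\bir(k,A)$ by
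\[\Phi_L(M)=\Chow^\bir(L,A)(\un,M_L).\]
Thus $\Phi_L(h^\bir(Y))=CH_0(Y_L)\otimes A$, with the usual action of correspondences. If $V$ is a connected smooth projective $k$-variety, \eqref{eq.hom} says that evaluation at the generic point of $V$ is an isomorphism of functors
\begin{equation}\label{eq.rep}
\Hom(h^\bir(V),-)\iso\Phi_{k(V)}.
\end{equation}

Let $L'/L$ be finite of degree $d$. Pull-back and push-forward of zero-cycles along $Y_{L'}\to Y_L$ commute with correspondences, by the projection formula. They define natural transformations
\begin{equation}\label{eq.norm}
\Phi_L\longrightarrow\Phi_{L'}\longrightarrow\Phi_L
\end{equation}
whose composite is $d$. If $L'/L$ is purely inseparable, then $Y_{L'}\to Y_L$ is bijective, so the composite in the other order is also $d$. In that case $d$ is invertible in $A$, and $\Phi_L\simeq\Phi_{L'}$.

We use Gabber's theorem \cite[Th.~2.1]{IT}, applied to a projective model of $L$, in the following form.
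\begin{quote}
\emph{Let $L/k$ be finitely generated and let $l\ne p$ be a prime. There is a finite extension $L'/L$, of degree prime to $l$, which is the function field of a smooth projective variety over a finite extension of $k$.}
\end{quote}

\begin{prop}\label{p.corep}
If $L/k$ is finitely generated, then $\Phi_L$ is corepresentable.
\end{prop}

\begin{proof}
Suppose first that $L$ is the function field of a smooth projective variety $V'$ over a finite extension $k'$ of $k$. Let $k_1$ be the separable closure of $k$ in $k'$. Choose a power $q$ of $p$ such that $\varphi(x)=x^q$ maps $k'$ into $k_1$, and put
\[V=V'\otimes_{k',\varphi}k_1.\]
Then $V$ is smooth and projective over $k_1$, hence over $k$. Since $\varphi:k'\to k_1$ is a purely inseparable extension, $V$ is connected, with function field $L\otimes_{k',\varphi}k_1$. The map $x\otimes c\mapsto x^qc$ is a $k$-embedding of this field in $L$. Its image contains $kL^q$, so $L/k(V)$ is finite and purely inseparable. Hence $\Phi_L\simeq\Phi_{k(V)}$, which is corepresentable by \eqref{eq.rep}.

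In general, consider the finite extensions of $L$ of the kind just treated. By Gabber's theorem, their degrees generate the unit ideal of $\Z[1/p]$. Choose finitely many of them, $L_i$, and $a_i\in\Z[1/p]$ with $\sum a_i[L_i:L]=1$. By \eqref{eq.norm}, $\Phi_L$ is a direct summand of the corepresentable functor $\bigoplus\Phi_{L_i}$. Now apply Lemma~\ref{l.thick} a).
\end{proof}

\begin{thm}\label{t.chow}
For any finitely generated extension $K/k$, the functor $f^*:\Chow^\bir(k,A)\to\Chow^\bir(K,A)$ has a left adjoint.
\end{thm}

\begin{proof}
Let $X$ be a connected smooth projective $K$-variety. By \eqref{eq.rep} over $K$, we have
\[\Hom(h^\bir(X),M_K)\simeq\Phi_{K(X)}(M),\]
naturally in $M\in\Chow^\bir(k,A)$. The field $K(X)$ is finitely generated over $k$, so by Proposition~\ref{p.corep} the left adjoint is defined at $h^\bir(X)$. Every object of $\Chow^\bir(K,A)$ is a summand of a finite sum of such motives, and Lemma~\ref{l.thick} b) concludes.
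\end{proof}

Theorems~\ref{t.bir} and \ref{t.chow} together prove Theorem~\ref{T2}.

\begin{thebibliography}{99}
\bibitem{BE} T. Bachmann, E. Elmanto, \emph{Voevodsky's slice conjectures via Hilbert schemes}, Algebraic Geometry \textbf{8} (2021).
\bibitem{EGA} A. Grothendieck, J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 2 and 3, Publ. Math. IH\'ES \textbf{24} (1965) and \textbf{28} (1966).
\bibitem{hoyois} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. reine angew. Math. \textbf{702} (2015), 173--226.
\bibitem{IT} L. Illusie, M. Temkin, \emph{Expos\'e X. Gabber's modification theorem (log smooth case)}, Ast\'erisque \textbf{363--364} (2014), 167--212.
\bibitem{ivorra} F. Ivorra, \emph{R\'ealisation $l$-adique des motifs triangul\'es g\'eom\'etriques, I}, Doc. Math. \textbf{12} (2007), 607--671.
\bibitem{jannsen} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. \textbf{107} (1992), 447--452.
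\bibitem{kahn} B. Kahn, \emph{Motifs et adjoints}, Rend. Sem. Mat. Univ. Padova \textbf{139} (2018), 77--128; arXiv:1506.08386.
\bibitem{KS0} B. Kahn, R. Sujatha, \emph{Birational geometry and localisation of categories}, Doc. Math., Extra Volume Merkurjev (2015), 277--334.
\bibitem{KS1} B. Kahn, R. Sujatha, \emph{Birational motives, I: pure birational motives}, Ann. $K$-Theory \textbf{1} (2016), 379--440.
\bibitem{KS2} B. Kahn, R. Sujatha, \emph{Birational motives, II: triangulated birational motives}, IMRN, doi:10.1093/imrn/rnw184; arXiv:1506.08385.
\bibitem{kleiman} S. Kleiman, \emph{Algebraic cycles and the Weil conjectures}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 359--386.
\bibitem{liu} L. Liu, \emph{Chow trace of $1$-motives and the Lang--N\'eron groups} (with an appendix by B. Kahn), arXiv:2404.13200.
\bibitem{maity} D. Maity, \emph{Schematic functorialities of birational motivic homotopy categories}, arXiv:2608.04793.
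\bibitem{neeman} A. Neeman, \emph{Triangulated categories}, Ann. of Math. Studies \textbf{148}, Princeton Univ. Press, 2001.
\bibitem{tabuada} G. Tabuada, \emph{Noncommutative rigidity}, arXiv:1703.10599.
\end{thebibliography}

\end{document}
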